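\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\hf}{\tfrac12}
\newcommand{\head}[1]{\par\vspace{0.5cm}\textbf{#1}\par\vspace{0.4cm}}
\newcommand{\stm}[1]{\par\vspace{0.25cm}\textsc{#1}}

\begin{document}

\begin{flushleft}
11M06
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Large values of the Riemann zeta-function on short segments\\
of the critical line without the Riemann hypothesis}
\end{center}

{\small
\textbf{Abstract.} M.A.~Korolev deduced from the Riemann hypothesis that $|\zeta(\hf+it)|$ exceeds any given constant somewhere on each segment $|t-T|\le\pi^{-1}\ln\ln\ln T+c_0$. We prove an unconditional, effective and quantitative theorem that contains this one. The hypothesis is replaced by adding at most $\pi^{-1}\sum_j(\beta_j-\hf)/j$ to the half-length of the segment, where $\beta_1\ge\beta_2\ge\ldots>\hf$ are the real parts of the zeros near the height $T$. The coefficient $\pi^{-1}$ of this correction is best possible in a class of functions that share the functional equation of $\zeta(s)$.

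\vspace{0.2cm}
Bibliography: 22 titles.}

\head{Introduction}

Let
\[
F(T;H)=\max_{|t-T|\le H}\bigl|\zeta(\hf+it)\bigr|.
\]
R.~Balasubramanian and K.~Ramachandra \cite{BR}, \cite{Ba} proved that
\begin{equation}\label{e1}
F(T;H)\gg\exp\biggl(c\sqrt{\frac{\ln H}{\ln\ln H}}\biggr)
\end{equation}
with some $c>0$, provided that $H$ exceeds a large multiple of $\ln\ln T$. For $H\asymp T$, K.~Soundararajan \cite{So} obtained any $c<1$. Still larger values occur on $[\sqrt T,T]$ (see \cite{BS}, \cite{BT}), but the method that finds them does not place them in a prescribed short segment.

A.A.~Karatsuba \cite{Ka} bounded $F(T;H)$ from below by a small positive constant for $H\ge\pi^{-1}(1+\varepsilon)\ln\ln T$, and asked whether $F(T;H)\ge1$ already for $H=\ln\ln\ln T$. M.A.~Korolev \cite[Theorem 1]{Ko1} answered this on the Riemann hypothesis (RH). He showed that for any $A$ there are ineffective constants $c_0$, $T_0$ such that
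\begin{equation}\label{e2}
F(T;H)>A\qquad\text{for}\qquad H=\frac1\pi\ln\ln\ln T+c_0,\quad T>T_0.
\end{equation}
Growing lower bounds were then found by Korolev \cite{Ko2} for $H\ge(\ln\ln\ln T)^{1+\varepsilon}$, and S.V.~Konyagin and Korolev \cite{KK} strengthened (\ref{e2}) to an explicit rate of growth. Both of these papers also assume RH.

The purpose of the present paper is to find what (\ref{e2}) becomes when nothing is assumed about the zeros $\beta+i\gamma$ of $\zeta(s)$. Let $n(\sigma)$ be the maximum, over $|t-T|\le2H$, of the number of zeros with $\beta>\sigma$, $|\gamma-t|\le1$, and put
\begin{equation}\label{e3}
D(T;H)=\int_{1/2}^1\ln\bigl(1+n(\sigma)\bigr)\,d\sigma.
\end{equation}
If $\beta_1\ge\beta_2\ge\ldots$ are the real parts of the zeros with $\beta>\hf$, $|\gamma-T|\le2H+1$, then the inequality $\ln(1+n)\le\sum_{j\le n}1/j$ gives
\[
D(T;H)\le\sum_j\frac{\beta_j-\hf}{j}.
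\]
Our main result (Theorem 1) is that, unconditionally,
\begin{equation}\label{e4}
F(T;H)\ge G_\varepsilon(h),\qquad\text{where}\quad G_\varepsilon(h)=\exp\biggl((\sqrt2-\varepsilon)\sqrt{\frac{\ln h}{\ln\ln h}}\biggr),
\end{equation}
whenever $h\ge h_0(\varepsilon)$ and
\begin{equation}\label{e5}
\frac1\pi\bigl(\ln\ln\ln T+D(T;H)\bigr)+h\le H\le\frac T2.
\end{equation}
On RH we have $D=0$, and this gives (\ref{e2}) with effective constants. Without RH, it has the following consequences (Corollaries 1--3).

First, let $\Theta$ be the supremum of the real parts of the zeros. Then (\ref{e4}) holds for every large $T$ with
\[
H=\frac{\Theta-\hf}{\pi}\ln\ln T+\frac1\pi\ln\ln\ln T+h.
\]
The recent preprint \cite{OA} proves that $\zeta(s)\ne0$ for $\Re s>7/8$, that is, $\Theta\le7/8$. With this value, (\ref{e1}) holds for any $c<\sqrt2$ as soon as $H\ge0.12\ln\ln T$. None of our proofs depends on \cite{OA}; it only supplies a numerical value for $\Theta$.

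Second, (\ref{e2}) remains true if all but a bounded number of the zeros near $T$ lie within $1/\ln\ln T$ of the critical line. Karatsuba's inequality remains true even with $(\ln\ln T)^4$ exceptional zeros.

Third, Karatsuba's inequality holds for all $T\in[X,2X]$ outside a set of measure at most $X^{1-2\ln\ln\ln X/\ln\ln X}$.

The same method gives an analogue of (\ref{e2}), for every large $T$, on each line $\Re s=\sigma_0$ with $\Theta\le\sigma_0<1$ (Theorem 2).

We do not settle Karatsuba's problem for every $T$, and Theorem 3 shows what stands in the way. It provides functions that satisfy the functional equation of $\zeta(s)$, are uniformly asymptotic to $\zeta(s)$ in $\Re s\ge\hf+\delta$, and are nevertheless $o(1)$ on a segment with $H\sim(\delta/\pi)\ln\ln T$. Our method applies to these functions as well. Within this class, therefore, the term $D$ cannot be removed from (\ref{e5}), and its coefficient cannot be lowered.

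The proof starts, as in \cite{Ko1}, from the convolution formula of A.~Selberg and K.-M.~Tsang \cite{Se}, \cite{Ts} with a kernel of the type $\exp(-\cosh\pi u)$. For such a kernel the zeros off the critical line contribute terms of both signs, which may be very large. We do not try to show that they are small. We use them only as a majorant for a subharmonic function, and then remove the majorant by Lemma 4. That lemma is a relative of the Levinson--Sj\"oberg theorem; see \cite{Do}, \cite{Be}, and \cite{Ra}, where conformal maps are also used in this context. What we need is the exact constant $1/\pi$ with a bounded error. The last step is the resonance method of \cite{So}. Our resonator is supported on fractions, an idea that appears in \cite{BT} and, for $\Re s>\hf$, in \cite{DY}; we have not tried to optimize the constant $\sqrt2$.

We write $s=\sigma+it$, $z=x+iy$, $L=\ln\ln T$ and $\ln^+u=\max(0,\ln u)$. The number $T$ is always sufficiently large. Zeros are counted with multiplicity. The letters $c$, $C$ denote positive constants, not always the same.

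\head{\S 1. Auxiliary assertions}

Given $B\ge1$, let $\mathcal A(T,B)$ be the class of functions $f$ that are analytic in the strip $-1\le x\le5$ and satisfy two conditions:

(A1) $|f(z)|\le(T+|y|)^B$ in this strip;

(A2) $f$ has no zeros in $\hf<x\le5$, and a branch of its logarithm satisfies $|\ln f(z)|\le B(x-\hf)^{-1/2}$ there.

The zeros of $f$ are denoted by $\varrho=\xi+i\eta$. We continue $\ln f$ to the left along horizontal lines that contain no zeros. In all statements about $f\in\mathcal A(T,B)$, the constants depend on $B$ only.

\stm{Lemma 1.} \emph{Let $f\in\mathcal A(T,B)$. The disc $|\varrho-2-iy|\le5/2$ contains $O(\ln(T+|y|))$ zeros of $f$. If $y$ is not an ordinate of a zero and $-\frac14\le x\le2$, then}
\[
\ln f(z)=\sum_{|\varrho-2-iy|\le5/2}\ln(z-\varrho)+O\bigl(\ln(T+|y|)\bigr).
\]

\stm{Proof.} The argument is the classical one \cite[\S\S 9.2, 9.6]{Ti}. Put $z_0=2+iy$ and $\mathcal L=\ln(T+|y|)$. We have $|\ln f(z_0)|\le B$, and $\ln|f|\le C\mathcal L$ in the disc of radius $3$ about $z_0$. Jensen's formula gives the first assertion.

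The function $f_1(w)=f(w)/\prod(w-\varrho)$ has no zeros in $|w-z_0|\le5/2$. It satisfies $\ln|f_1|\le C\mathcal L$ on the circle $|w-z_0|=3$, hence inside it, and $\ln|f_1(z_0)|\ge-C\mathcal L$. The Borel--Carath\'eodory theorem with radii $9/4$ and $5/2$ gives the second assertion. The lemma is proved.

\vspace{0.2cm}
Define
\[
k(w)=\kappa\exp\Bigl(-\cos\pi w-\cos\frac{\pi w}2\Bigr),\qquad K(v)=k(iv),\qquad
\omega(v)=\exp\Bigl(-\frac12\cosh\frac{\pi v}2\Bigr),
\]
where $\kappa>0$ is chosen so that $\int_{-\infty}^{+\infty}K(v)\,dv=1$. The function $K$ is positive, even, and decreasing in $|v|$. From
\[
|k(u+iv)|=\kappa\exp\Bigl(-\cos\pi u\,\cosh\pi v-\cos\frac{\pi u}2\cosh\frac{\pi v}2\Bigr)
\]
we obtain
\begin{align}
|k(u+iv)|+|k'(u+iv)|&\ll\omega(v) &&(|u|\le\hf),\label{e6}\\
|k(u+iv)|&\ll K(v-1)+K(v+1) &&(|u|\le\tfrac14).\label{e7}
\end{align}
For $f\in\mathcal A(T,B)$ put
\[
U(z)=\int_{-\infty}^{+\infty}K(v)\ln|f(z+iv)|\,dv.
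\]
By Lemma 1, $U$ is continuous and subharmonic in $-\frac14<x<2$. Each zero $\varrho$ contributes the mass $K(\eta-y)\,dy$ on the line $x=\xi$ to the Riesz measure $(2\pi)^{-1}\Delta U$.

\stm{Lemma 2.} \emph{Let $f\in\mathcal A(T,B)$. If $0<x\le3/2$, then}
\begin{equation}\label{e8}
|U(z)|\ll1+\sum_{\xi>x}(\xi-x)\,\omega(\eta-y).
\end{equation}
\emph{If $0<b\le1$, then}
\begin{multline}\label{e9}
\ln|f(b+iy)|\le C\int_{-\infty}^{+\infty}\frac{bK(v)}{b^2+v^2}\ln^+|f(iy+iv)|\,dv\\
+C+C\sum_{\xi>0}\int_0^\xi\bigl|k(u+i(\eta-y))\bigr|\,du.
\end{multline}

\stm{Proof.} By continuity, we may assume that $y$ is not an ordinate of a zero. Let $\Gamma$ be the line $\Re w=\hf$, oriented upwards, with its part $|\Im w|\le1$ replaced by the other three sides of the rectangle $\hf\le\Re w\le2$, $|\Im w|\le1$. Let $g$ be one of the functions
\[
k(w),\qquad g_b(w)=\frac{b}{\pi(b^2-w^2)}\,\frac{k(w)}{k(b)}.
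\]
Since $k(b)\asymp1$, we have $|g|+|g'|\ll\omega(\Im w)$ on $\Gamma$.

Let $0<x\le3/2$. By (A2), the primitive of $\ln f(z+w)$ in the strip $\hf\le\Re w\le2$ that vanishes at $w=2$ is $O(1+|w|)$, uniformly in $z$. Integration by parts therefore gives
\[
\int_\Gamma g(w)\ln f(z+w)\,dw\ll1.
\]
Now apply the residue theorem in the region between the imaginary axis and $\Gamma$, cut horizontally from each point $\varrho-z$ to the imaginary axis. The logarithm jumps by $2\pi i$ across each cut. The integrals over distant horizontal segments tend to zero by Lemma 1 and (\ref{e6}). Taking real parts, we find
\begin{multline}\label{e10}
\int_{-\infty}^{+\infty}g(iv)\ln|f(z+iv)|\,dv\\
=r+2\pi\sum_{\xi>x}\Re\int_0^{\xi-x}g(u+i(\eta-y))\,du+O(1),
\end{multline}
where $r=0$ for $g=k$ and $r=\ln|f(z+b)|$ for $g=g_b$. The case $g=k$, together with (\ref{e6}), gives (\ref{e8}).

Let $g=g_b$. We bound the terms of the sum in (\ref{e10}) from below. If $|\eta-y|>1$, we use $|g_b|\ll|k|$. If $|\eta-y|\le1$, we use the fact that $k$ is an even entire function, so that
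\[
g_b(w)=\frac b{\pi(b^2-w^2)}+O(|k(w)|)\qquad(|w|\le2).
\]
The first term on the right contributes $\ln\bigl|(b+\varrho-z)/(b-\varrho+z)\bigr|\ge0$ to (\ref{e10}). In both cases, then, the term corresponding to $\varrho$ is at least $-C\int_0^\xi|k(u+i(\eta-y))|\,du$. We replace $\ln$ by $\ln^+$ on the left of (\ref{e10}) and let $x\to0$. This gives (\ref{e9}). The lemma is proved.

\stm{Lemma 3.} \emph{Let $\varepsilon,C>0$ be fixed and $h\ge h_1(\varepsilon,C)$. If $|\zeta(s)|\le h^C$ for $\hf\le\sigma\le\frac32$, $|t-T|\le h$, then $F(T;h)\ge G_\varepsilon(h)$.}

\stm{Proof.} Put $\Delta=h/\ln h$, $X=\sqrt h/\ln h$ and $\ell=\ln X$. Let $q$ be a positive fraction with numerator and denominator at most $X^2$, and consider
\[
I(q)=\int_{T-h}^{T+h}\zeta(\hf+it)\,q^{it}e^{-(t-T)^2/\Delta^2}\,dt.
\]
Move the segment of integration to $\sigma=\frac32$, extend it to the whole line, and integrate the Dirichlet series term by term. The errors are $O(h^{C+2}e^{-\ln^2h})$, so
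\[
I(q)=\sqrt\pi\,\Delta\sum_{j\ge1}\frac{(q/j)^{iT}}{\sqrt j}\exp\Bigl(-\frac{\Delta^2}4\ln^2\frac qj\Bigr)+O(h^{-10}).
\]
If $j\ne q$, then $\Delta|\ln(q/j)|\ge\Delta/(2X^2)=\hf\ln h$. Hence, up to $O(h^{-10})$, the integral $I(q)$ equals $\sqrt\pi\,\Delta q^{-1/2}$ when $q$ is an integer, and $0$ otherwise. In the same way, the integral without the factor $\zeta$ equals $\sqrt\pi\,\Delta$ for $q=1$ and $0$ otherwise, up to $O(h^{-10})$.

Fix a small $\theta>0$. For the primes $\ell<p\le\ell^{1/\theta}$ put
\[
r_p=\frac{\sqrt{\ell\ln\ell}}{\sqrt p\,\ln p},
\]
and put $r_p=0$ for all other primes. Then $\max r_p=o(1)$ as $h\to\infty$, and the prime number theorem gives
\begin{equation}\label{e11}
\sum_p\Bigl(r_p^2+\frac{2r_p}{\sqrt p}\Bigr)\ln p\sim(1-\theta)\ell,\qquad
\sum_p\frac{r_p}{\sqrt p}\sim(1-\theta)\sqrt{\frac\ell{\ln\ell}}.
\end{equation}
For a fraction $q=m/n$ with $mn$ squarefree, put $r(q)=\prod_{p\mid mn}r_p$. Let $\mathcal Q$ be the set of such fractions with $m,n\le X$; it has at most $h$ elements. Averaging $\zeta(\hf+it)$ against the weight $\bigl|\sum_{q\in\mathcal Q}r(q)q^{it}\bigr|^2e^{-(t-T)^2/\Delta^2}$, we get
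\begin{equation}\label{e12}
F(T;h)\prod_p(1+2r_p^2)\ge(1+o(1))\sum_{\substack{q_1,q_2\in\mathcal Q\\ q_1/q_2\in\mathbb Z}}r(q_1)r(q_2)\sqrt{\frac{q_2}{q_1}}.
\end{equation}
Without the restrictions $m,n\le X$, the last sum would equal
\[
S=\prod_p\Bigl(1+2r_p^2+\frac{2r_p}{\sqrt p}+\frac{r_p^2}p\Bigr).
\]
Regard the terms of the unrestricted sum, divided by $S$, as a probability distribution on the pairs $q_1=m_1/n_1$, $q_2=m_2/n_2$. Different primes are independent, and $p$ divides a given one of $m_1,n_1,m_2,n_2$ with probability at most $r_p^2+2r_p/\sqrt p$. By (\ref{e11}), the logarithm of each of these four integers has mean at most $(1-\theta+o(1))\ell$ and variance $O_\theta(\ell\ln\ell)$. By Chebyshev's inequality, all four are at most $X$ with probability $1-o(1)$. Thus the sum in (\ref{e12}) is $(1+o(1))S$, and
\[
\ln F(T;h)\ge(2+o(1))\sum_p\frac{r_p}{\sqrt p}=\bigl(\sqrt2(1-\theta)+o(1)\bigr)\sqrt{\frac{\ln h}{\ln\ln h}}.
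\]
It remains to take $\theta$ small enough. The lemma is proved.

\head{\S 2. Basic lemma}

The next lemma shows at what distance from the ends of a rectangle a large majorant of a subharmonic function ceases to matter.

\stm{Lemma 4.} \emph{Let $N(u)\ge1$ be a bounded non-increasing function on $[0,1]$, and let
\[
M(x)=\int_x^1N(u)\,du,\qquad D=\int_0^1\ln N(u)\,du,\qquad Y\ge\frac D\pi+3.
\]
Suppose that $V$ is continuous in the rectangle $0\le x\le1$, $|y|\le Y$, is subharmonic inside it, and satisfies $V(iy)\le0$ and $V(z)\le M(x)$ there. Then}
\[
V(z)\le1\qquad\text{\emph{for}}\qquad0\le x\le1,\quad|y|\le Y-\frac D\pi-2.
\]

\stm{Proof.} Put
\[
N_1(u)=e^{1-u}N(u),\qquad D_1=\int_0^1\ln N_1(u)\,du=D+\hf,\qquad Y_1=Y-1-\frac{D_1+\ln10}\pi.
\]
Then $Y_1>Y-D/\pi-2\ge1$. For $\Im\lambda>0$ define, with principal branches,
\[
\psi(\lambda)=\frac1\pi\int_0^1\ln\bigl(1+\lambda N_1(u)\bigr)\,du,\qquad z(\lambda)=i\bigl(Y-1-\psi(\lambda)\bigr),
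\]
\[
W(\lambda)=-\frac1\pi\int_0^1N_1(u)\arg\Bigl(1+\frac1{\lambda N_1(u)}\Bigr)du.
\]
The function $z(\lambda)$ is analytic and $0<\Re z(\lambda)<1$. The function $W$ is positive and harmonic. We shall compare $V(z(\lambda))$ with $W(\lambda)$ in the half-disc $\mathcal D=\{|\lambda|<48,\ \Im\lambda>0\}$.

\emph{The image of $\mathcal D$.} For fixed $\lambda$, the function $g(u)=\ln(|\lambda|N_1(u))$ satisfies $g(u)-g(u')\ge u'-u$ for $u<u'$. Hence $|g(u)|\ge|u-u_0|$ for some $u_0\in[0,1]$, and
\[
|1+\lambda N_1(u)|\ge|1-e^{g(u)}|\ge1-e^{-|g(u)|}\ge\hf|u-u_0|.
\]
It follows that $\Re\psi(\lambda)\ge-(1+2\ln2)/\pi>-1$, that is, $\Im z(\lambda)<Y$. Next put
\[
\Psi(\lambda)=e^{\pi\psi(\lambda)-D_1}=\lambda\exp\biggl(\int_0^1\ln\Bigl(1+\frac1{\lambda N_1(u)}\Bigr)du\biggr),
\]
so that
\begin{equation}\label{e13}
\Re z(\lambda)=\frac1\pi\arg\Psi(\lambda),\qquad\Im z(\lambda)=Y_1-\frac1\pi\ln\frac{|\Psi(\lambda)|}{10}.
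\end{equation}
For $|\lambda|\le48$ we have $|\Psi(\lambda)|\le49$, and hence $\Im z(\lambda)>0$. Thus $V(z(\lambda))$ is defined, bounded and subharmonic in $\mathcal D$.

The second expression for $\Psi$ continues it analytically to $|\lambda|>1$, and $\Im\Psi(\lambda)$ has the sign of $\Im\lambda$ there. The integral in that expression is at most $-\ln(1-|\lambda|^{-1})$ in modulus. Therefore
\begin{equation}\label{e14}
|\Psi(\lambda)-\lambda|\le\frac{|\lambda|}{|\lambda|-1}\le2\qquad(|\lambda|\ge2).
\end{equation}

\emph{Boundary values.} If $\lambda\to\lambda^*>0$, then $\Re z(\lambda)\to0$ and $W(\lambda)\to0$. If $\lambda\to\lambda^*<0$, let $x^*$ be the measure of the set of $u$ with $|\lambda^*|N_1(u)>1$. Since $N_1$ is strictly decreasing, dominated convergence gives
\[
\Re z(\lambda)\to x^*,\qquad W(\lambda)\to\int_{x^*}^1N_1(u)\,du\ge M(x^*).
\]
Hence $\limsup\bigl(V(z(\lambda))-W(\lambda)\bigr)\le0$ at every non-zero point of the diameter of $\mathcal D$.

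Let $m$ be the maximum of $V$ in the rectangle $0\le x\le1$, $|y|\le Y_1$. We may assume that $m>0$. By (\ref{e13}) and (\ref{e14}), the arc $|\lambda|=48$ is mapped into this rectangle, so $V(z(\lambda))\le m$ on the arc. The maximum principle, in which finitely many boundary points may be ignored \cite[\S 3.6]{Ran}, now gives
\begin{equation}\label{e15}
V(z(\lambda))\le W(\lambda)+\frac{2m}\pi\arg\frac{48+\lambda}{48-\lambda}\qquad(\lambda\in\mathcal D).
\end{equation}

\emph{The bound for $m$.} Since $V\le0$ for $x=0$ and for $x=1$, the value $m$ is attained at a point $x_0\pm iY_1$ with $0<x_0<1$. Replacing $V(z)$ by $V(\bar z)$ if necessary, we take the upper sign. By (\ref{e14}) and Rouch\'e's theorem in the disc of radius $3$ about $10e^{i\pi x_0}$, there is $\lambda_0$ such that $\Psi(\lambda_0)=10e^{i\pi x_0}$. Then $\Im\lambda_0>0$, $8\le|\lambda_0|\le12$, and $z(\lambda_0)=x_0+iY_1$ by (\ref{e13}).

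We have $|\arg(1+w)|\le\frac\pi2|w|$ for $|w|<1$. Hence (\ref{e15}) at the point $\lambda_0$ gives $m\le\frac1{16}+\frac m2$, and so $m\le\frac18$. The lemma is proved.

\vspace{0.2cm}
From this we deduce a local maximum principle: the size of $f$ on a segment of the imaginary axis controls its size in an adjacent rectangle.

\stm{Lemma 5.} \emph{Let $f\in\mathcal A(T,B)$ and $H\le T$. Let $\nu(u)$ be the maximum, over $|y|\le2H$, of the number of zeros of $f$ with $\xi>u$, $|\eta-y|\le1$. Put
\[
D=\int_0^{1/2}\ln(1+\nu(u))\,du,\qquad F=\max_{|y|\le H}|f(iy)|,\qquad h=H-\frac{\ln L+D}\pi.
\]
If $h\ge10$, then $|f(z)|\le(F+2)^{C}$ for $0\le x\le1$, $|y|\le h-6$, where $C=C(B)$.}

\stm{Proof.} Put $a=\ln(F+2)$ and
\[
Y=H-\frac{\ln L}\pi-1=h+\frac D\pi-1.
\]

\emph{Step 1: a majorant for $U$.} Let $|y|\le Y$. If $|y+v|>H$, then $|v|>\pi^{-1}\ln L+1$, so that $\cosh\pi v>L$ and $K(v)\ll\omega(v)/\ln T$. By (A1), such $v$ contribute $O(1)$ to the integral of $K(v)\ln^+|f(iy+iv)|$. For the other $v$ we have $\ln^+|f(iy+iv)|\le a$. Hence
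\begin{equation}\label{e16}
U(iy)\le Ca,\qquad\int_{-\infty}^{+\infty}\frac{bK(v)}{b^2+v^2}\ln^+|f(iy+iv)|\,dv\ll a\quad(0<b\le1).
\end{equation}
If $|\eta|>2H$, then $|\eta-y|>(2/\pi)\ln L+10$, and so $\omega(\eta-y)\le\sqrt{\omega(\eta-y)}/\ln T$. By Lemma 1,
\begin{equation}\label{e17}
\sum_{\xi>0,\ |\eta|>2H}\omega(\eta-y)\ll1.
\end{equation}
For the remaining zeros we have
\[
\sum_{\xi>x,\ |\eta|\le2H}(\xi-x)\,\omega(\eta-y)=\int_x^1\sum_{\xi>u,\ |\eta|\le2H}\omega(\eta-y)\,du\ll\int_x^1\nu(u)\,du,
\]
where $\nu(u)=0$ for $u\ge\hf$. In view of (\ref{e8}), there is a constant $C_1$ such that
\[
U(iy)\le C_1a,\qquad U(z)\le C_1a+C_1\int_x^1\nu(u)\,du\qquad(0\le x\le1,\ |y|\le Y).
\]

\emph{Step 2: removal of the majorant.} Let $1\le R\le1+\nu(\frac14)$. Apply Lemma 4 to
\[
V=\frac{U-C_1a}{C_1R},\qquad N(u)=\max\Bigl(1,\frac{1+\nu(u)}R\Bigr).
\]
Since $1+\nu(u)\ge R$ for $u\le\frac14$, we have $\int_0^1\ln N(u)\,du\le D-\frac14\ln R$. Also $|U(z)|\ll1$ for $1\le x\le\frac32$, by (\ref{e8}). We conclude that
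\begin{equation}\label{e18}
U(z)\le CaR\qquad\text{for}\qquad0\le x\le\tfrac32,\quad|y|\le h-3+\frac{\ln R}{4\pi}.
\end{equation}

\emph{Step 3: the zeros.} Let $|y_0|\le h-5+(4\pi)^{-1}\ln R$. Consider the half-disc $x>0$, $|z-iy_0|<\frac32$, and its Green function with pole at $1+iy_0$. By the Poisson--Jensen formula \cite[\S 4.5]{Ran}, the integral of this function against the Riesz measure of $U$ is at most $\max U-U(1+iy_0)$, the maximum being over the closed half-disc. By (\ref{e18}) and (\ref{e8}), this is $O(aR)$.

The Green function is $\gg x$ in the rectangle $0<x\le\hf$, $|y-y_0|\le1$. Moreover, $\int_{y_0-1}^{y_0+1}K(\eta-y)\,dy\gg K(\eta-y_0)$ by the monotonicity of $K$. Hence
\begin{equation}\label{e19}
\sum_{\xi>0}\xi\,K(\eta-y_0)\ll aR\qquad\text{for}\qquad|y_0|\le h-5+\frac{\ln R}{4\pi}.
\end{equation}

\emph{Step 4: return to $f$.} Let $|y|\le h-6$. By (\ref{e16}), it suffices to show that the sum over zeros in (\ref{e9}) is $O(a)$. For the zeros with $\xi\le\frac14$, this follows from (\ref{e7}) and from (\ref{e19}) with $R=1$, $y_0=y\pm1$.

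For any $y_0$ with $|y_0|\le2H$, the number of zeros with $\xi>\frac14$, $|\eta-y_0|\le1$ is $O(aR)$, where $R=e^{4\pi|y_0-y|}$. Indeed, if $R\le1+\nu(\frac14)$ this follows from (\ref{e19}), and otherwise from the definition of $\nu(\frac14)$. Since $\omega$ decays faster than any exponential, (\ref{e6}) shows that the zeros with $\xi>\frac14$, $|\eta|\le2H$ contribute $O(a)$. Those with $|\eta|>2H$ contribute $O(1)$, by (\ref{e17}). The lemma is proved.

\head{\S 3. Large values of the zeta-function on short segments}

In Theorem 1 and its corollaries, $\varepsilon>0$ is fixed, $h_0=h_0(\varepsilon)$ is sufficiently large, and all constants are effective. The quantities $D(T;H)$ and $G_\varepsilon(h)$ are defined by (\ref{e3}) and (\ref{e4}).

\stm{Theorem 1.} \emph{Let $T\ge T_0$, $h\ge h_0$ and
\[
\frac1\pi\bigl(\ln\ln\ln T+D(T;H)\bigr)+h\le H\le\frac T2.
\]
Then}
\[
F(T;H)\ge\exp\biggl((\sqrt2-\varepsilon)\sqrt{\frac{\ln h}{\ln\ln h}}\biggr).
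\]

\stm{Proof.} Put
\begin{equation}\label{e20}
f(z)=\frac{s-1}{s+1}\,\zeta(s),\qquad s=\hf+iT+z.
\end{equation}
This function is analytic for $\sigma\ge-\hf$ and is $O((1+|t|)^{3/2})$ there. For $\sigma>1$, the inequality $\ln(1+u)\le\sqrt u$ gives
\[
|\ln f(z)|\le\ln\frac{\sigma+1}{\sigma-1}+\ln\frac\sigma{\sigma-1}\le\frac{\sqrt2+1}{\sqrt{\sigma-1}}.
\]
Thus $f\in\mathcal A(T,3)$, and the quantity $D$ of Lemma 5 equals $D(T;H)$.

If $F(T;H)\ge h$, there is nothing to prove. Otherwise, Lemma 5 shows that $|\zeta(s)|\le2(h+2)^C$ for $\hf\le\sigma\le\frac32$, $|t-T|\le h-6$, with an absolute constant $C$. Lemma 3 then gives
\[
F(T;H)\ge F(T;h-6)\ge G_{\varepsilon/2}(h-6)\ge G_\varepsilon(h).
\]
The theorem is proved.

\vspace{0.2cm}
In the corollaries we use the bound $n(\sigma)\ll\ln T$, that is,
\begin{equation}\label{e21}
\ln(1+n(\sigma))\le L+O(1).
\end{equation}
A bounded loss in $h$ is absorbed by changing $\varepsilon$.

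\stm{Corollary 1.} \emph{The inequality $F(T;H)\ge G_\varepsilon(h)$ holds for every $T\ge T_0$ and
\[
H=\frac{\Theta-\hf}\pi\ln\ln T+\frac1\pi\ln\ln\ln T+h,\qquad h_0\le h\le\frac T3.
\]
In particular, if $\alpha>(\Theta-\hf)/\pi$ is fixed, then $F(T;H)\ge G_\varepsilon(H)$ for all large $T$ and $\alpha\ln\ln T\le H\le T/3$.}

\stm{Proof.} We have $n(\sigma)=0$ for $\sigma\ge\Theta$, so $D(T;H)\le(\Theta-\hf)L+O(1)$ by (\ref{e21}). In the second assertion $h\asymp H$. The corollary is proved.

\vspace{0.2cm}
The bound $\Theta\le7/8$ of \cite[Theorem 1.1]{OA} permits $\alpha=0.12$, since $3/(8\pi)=0.1193\ldots$. The trivial bound $\Theta\le1$ permits $\alpha=0.16$.

\stm{Corollary 2.} \emph{Let $T\ge T_0$ and $H\le T/2$. Suppose that at most $N$ zeros satisfy $\beta>\hf+1/\ln\ln T$, $|\gamma-T|\le2H+1$. If
\[
H\ge\frac1\pi\ln\ln\ln T+\frac1{2\pi}\ln(N+1)+h,\qquad h\ge h_0,
\]
then $F(T;H)\ge G_\varepsilon(h)$. In particular, if $H=\ln\ln\ln T$, $N\le(\ln\ln T)^4$ and $T$ is large, then $F(T;H)\ge G_\varepsilon(H)$.}

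\stm{Proof.} Splitting the integral (\ref{e3}) at $\sigma=\hf+1/L$ and using (\ref{e21}), we get $D(T;H)\le\hf\ln(N+1)+O(1)$. In the second assertion we may take $h=0.04H$, because $3/\pi<0.96$. The corollary is proved.

\stm{Corollary 3.} \emph{Let $X$ be large and $1\le\mu\le\hf\ln\ln X$. For all $T\in[X,2X]$ outside a set of measure at most $X^{1-\mu/\ln\ln X}$, we have $F(T;H)\ge G_\varepsilon(h)$ whenever}
\[
H=\frac1\pi(\ln\ln\ln T+\mu)+h,\qquad h_0\le h\le\ln X.
\]

\stm{Proof.} By Ingham's theorem \cite{In2}, the number of zeros with $\beta>\sigma$, $0<\gamma\le3X$ is
\begin{equation}\label{e22}
\ll X^{3(1-\sigma)/(2-\sigma)}\ln^5X\le X^{1-\frac43(\sigma-1/2)}\ln^5X,
\end{equation}
uniformly for $\hf\le\sigma\le1$. Take $\sigma=\hf+\mu/\ln\ln X$, and discard all $T$ within $3\ln X$ of the ordinates of these zeros. The discarded set has measure at most $X^{1-\mu/\ln\ln X}$. For the remaining $T$, (\ref{e21}) gives $D(T;H)\le\mu+O(1)$. The corollary is proved.

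\vspace{0.2cm}
The choice $\mu=1$ gives (\ref{e2}) outside the exceptional set. The choice $\mu=2\ln\ln\ln X$, $h=0.04\ln\ln\ln X$ gives the assertion on Karatsuba's problem made in the Introduction.

\stm{Theorem 2.} \emph{Let $\Theta\le\sigma_0<1$ and $A\ge1$. There are constants $c_0$, $T_0$, depending on $\sigma_0$ and $A$, such that for every $T\ge T_0$}
\[
\max_{|t-T|\le H}|\zeta(\sigma_0+it)|>A,\qquad H=\frac{2(1-\sigma_0)}\pi\ln\ln\ln T+c_0.
\]

\stm{Proof.} Put $b=2(1-\sigma_0)$, and define $f$ as in (\ref{e20}) but with $s=\sigma_0+iT+bz$. Then $f\in\mathcal A(T,3/\sqrt b)$, and $f$ has no zeros with $\xi>0$. Suppose that the maximum is at most $A$. Lemma 5, with $H/b$ in place of $H$, gives
\[
|\zeta(s)|\le2(A+2)^C\qquad\text{for}\qquad1<\sigma\le1+\frac b2,\quad|t-T|\le c_0-6b,
\]
where $C=C(\sigma_0)$. Fix $\sigma_1\in(1,1+b/2]$ such that $\zeta(\sigma_1)>2(A+2)^C+1$. The function $\zeta(\sigma_1+it)$ is uniformly almost periodic. Hence every segment of a certain fixed length contains a point $t$ with $|\zeta(\sigma_1+it)|>\zeta(\sigma_1)-1$. For large $c_0$ this is a contradiction. The theorem is proved.

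\head{\S 4. The influence of the zeros off the critical line}

In this section we show that the term $D/\pi$ in Lemma 5 is necessary, even for functions very close to $\zeta(s)$. Perturbations of $\zeta(s)$ that keep the functional equation but have zeros off the critical line are known \cite{GZ}. Here we must also control the number and position of the new zeros, and make the function small on a long segment. We do this by rational interpolation with prescribed poles, in the manner of \cite[Ch.~VIII]{Wa}.

\stm{Theorem 3.} \emph{Let $0<\delta<\hf$ be fixed. There are a constant $c_1=c_1(\delta)$ and arbitrarily large $T$ with the following property. For every integer $N$ with $L^3\le N\le\ln T$ there is a rational function $E(s)$, real on the real axis, such that $Z(s)=E(s)\zeta(s)$ satisfies:}

(a) \emph{$Z$ is analytic apart from a simple pole at $s=1$, and has the same functional equation as $\zeta$;}

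(b) \emph{$|E(s)-1|\le1/\ln T$ outside the two rectangles $|\sigma-\hf|<\delta$, $|t\mp T|<L$, and each rectangle contains at most $2N$ zeros of $E$;}

(c) \emph{for $H\le L$, the quantity} (\ref{e3}) \emph{formed with the zeros of $Z$ is at most $\delta\ln N+O(1)$;}

(d) \emph{$|Z(\hf+it)|\le1/\ln T$ for $|t-T|\le H_0$, where $H_0=(\delta/\pi)\ln(N/L)-c_1$.}

\stm{Proof.} All constants may depend on $\delta$.

\emph{The choice of $T$.} For $|t-T|\le L$, the value $|\zeta(\hf+it)|^2$ is at most the integral of $|\zeta|^2+2|\zeta\zeta'|$ over the segment $[T-L,T+L]$ of the critical line. The mean squares of $\zeta$ and $\zeta'$ on this line, up to the height $3X$, are $O(\ln X)$ and $O(\ln^3X)$ (see \cite{In1}). So the mean of that integral over $X\le T\le2X$ is $O(\ln^2X\ln\ln X)$. Together with (\ref{e22}), this shows that all $T\in[X,2X]$ outside a set of measure $o(X)$ satisfy
\begin{equation}\label{e23}
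F(T;L)\le\ln^2T,\qquad|\beta-\hf|\le\frac1L\quad\text{whenever}\quad|\gamma-T|\le3L.
\end{equation}
We fix such a $T$, put $d=\delta-1/L$, and use the variable $w=w(s)=-i(s-\hf-iT)$. The critical line becomes the real axis, and the non-trivial zeros of $\zeta$ are symmetric with respect to it.

\emph{An auxiliary function.} By the Riemann--von Mangoldt formula, at least $N$ zeros satisfy $H_0+1\le\Re w\le H_0+C_2$, where $C_2$ is an absolute constant. Choose among them a collection $\{w_j\}$ of $N$ or $N-1$ zeros that is closed under conjugation. For $|\Im w|\le d$ put
\[
q=q(w)=\sqrt{e^{\pi(w-H_0)/d}-1},\quad\Re q\ge0,\qquad q_j=q(w_j),\qquad P(q)=\prod_j\frac{q_j+q}{q_j-q}.
\]
Then $20<|q_j|\ll1$ and $\arg q_j\ll1/L$. Since the $q_j$ are closed under conjugation,
\begin{equation}\label{e24}
\ln|P(q)|=\frac12\sum_j\ln\Bigl(1+\frac{4\,\Re q\,\Re q_j}{|q_j-q|^2}\Bigr).
\end{equation}
In particular $|P(i)|=1$. Removing one real $w_j$, or one conjugate pair, changes $\arg P(i)$ by $2\arctan(1/q_j)$ or by $4\Re\arctan(1/q_j)$. This angle lies between a positive constant and $\frac14$. After at most one such removal we may therefore assume that $|\Re P(i)|\gg1$. Define
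\[
\Phi_+(w)=\frac{P(q)+P(-q)}2=\frac12\Bigl(P(q)+\frac1{P(q)}\Bigr).
\]
This is a rational function of $q^2$. Hence it is meromorphic in the strip $|\Im w|\le d$, is real on the real axis, and has the $w_j$ as its only poles there, with the corresponding multiplicities.

Let $\Pi$ be the rectangle $|\Re w|\le L-1$, $|\Im w|\le d$, and let $\Gamma$ be the boundary of the smaller rectangle $|\Re w|\le H_0+\hf$, $|\Im w|\le d/2$. Write $u=\Re w$. On the two horizontal sides and the right side of $\Gamma$, we have $q\ll1$ and $\Re q\gg e^{\pi(u-H_0)/d}$. By (\ref{e24}), on these three sides
\begin{equation}\label{e25}
|\Phi_+(w)|\ge\sinh\bigl(\ln|P(q)|\bigr)\ge\sinh\bigl(Qe^{\pi u/d}\bigr),\qquad Q=cNe^{-\pi H_0/d},
\end{equation}
where $c$ does not depend on $c_1$. Since $\ln N\le L$, we have $(\delta/d)\ln(N/L)=\ln(N/L)+O(1)$. Thus $Q\asymp Le^{\pi c_1/d}$, and we fix $c_1$ so that $5L\le Q\ll L$.

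We need three more estimates.

(i) If $\Im w=\pm d$, or if $w$ is real and $w\le H_0$, then $q$ is purely imaginary. Hence $|\Phi_+(w)|\le1$.

(ii) If $u\le-H_0$, then $q=\pm i+O(e^{-2\pi H_0/d})$, and $Ne^{-2\pi H_0/d}\ll L^2/N\le1/L$. Hence $\Phi_+(w)=\Re P(i)+O(1/L)$, and $|\Phi_+(w)|\asymp1$.

(iii) If $u=L-1$, then $|q|\gg e^{\pi(L-H_0)}\ge N^2$. Hence $\Phi_+(w)\ll1$.

Construct $\Phi_-$ in the same way with $-w$ in place of $w$, using zeros with $-H_0-C_2\le\Re w\le-H_0-1$. Put $\Phi=\Phi_+\Phi_-$. On the horizontal sides of $\Gamma$, with $\tau=e^{\pi|u|/d}\ge1$, (\ref{e25}) gives
\[
|\Phi|\ge\sinh(Q\tau)\sinh(Q/\tau)\ge Q\sinh Q.
\]
On the vertical sides, (\ref{e25}) and (ii) give $|\Phi|\gg\sinh Q$. Using also (i)--(iii), we obtain
\begin{equation}\label{e26}
|\Phi|\gg\ln^5T\quad\text{on }\Gamma,\qquad\Phi\ll1\quad\text{on }\partial\Pi\text{ and on }[-H_0,H_0].
\end{equation}

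\emph{The rational function.} Put
\[
J(w)=\frac1{2\pi i}\int_\Gamma\frac{dv}{\Phi(v)(v-w)},\qquad
R_0(w)=\begin{cases}\Phi(w)J(w)-1&\text{inside }\Gamma,\\ \Phi(w)J(w)&\text{outside }\Gamma.\end{cases}
\]
The inner and outer branches of $J$ continue analytically across $\Gamma$, and their difference is $1/\Phi$. Hence $R_0$ is meromorphic in $\Pi$, and its poles are among those of $\Phi$. By (\ref{e26}),
\[
R_0\ll L\ln^{-5}T\quad\text{on }\partial\Pi,\qquad1+R_0\ll L\ln^{-5}T\quad\text{on }[-H_0,H_0].
\]
Let $R$ be the sum of the principal parts of $R_0$ in $\Pi$. It is a rational function of degree at most $2N$, real on the real axis. The integral
\[
\frac1{2\pi i}\int_{\partial\Pi}\frac{R_0(v)\,dv}{v-w}
\]
equals $R_0(w)-R(w)$ inside $\Pi$ and $-R(w)$ outside $\Pi$. It is $O(L^3\ln^{-5}T)$ when $w$ is at distance at least $1/L$ from $\partial\Pi$. Therefore
\begin{equation}\label{e27}
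\begin{aligned}
|R(w)|&\le\ln^{-4}T&&\text{if }|\Re w|\ge L\text{ or }|\Im w|\ge\delta,\\
|1+R(w)|&\le\ln^{-4}T&&\text{if }-H_0\le w\le H_0.
\end{aligned}
\end{equation}
Finally, set
\[
E(s)=\bigl(1+R(w(s))\bigr)\bigl(1+R(w(1-s))\bigr).
\]
Then $E(s)=E(1-s)$, the function $E$ is real on the real axis, and its poles are cancelled by zeros of $\zeta$. Together with (\ref{e27}), this gives (a) and (b). Assertion (c) follows from (b), (\ref{e21}) and (\ref{e23}). Assertion (d) follows from (\ref{e23}) and (\ref{e27}). The theorem is proved.

\stm{Remark.} By (b) and the maximum principle, the function (\ref{e20}) with $Z$ in place of $\zeta$ still belongs to $\mathcal A(T,3)$. Lemma 5, assertion (c) and the argument of Theorem 2 show that $|Z(\hf+it)|>A$ at some point with
\[
|t-T|\le\frac1\pi(\delta\ln N+\ln L)+c_0(A).
\]
Comparing this with (d), we see that large values of $Z$ first appear at the distance $(\delta/\pi)\ln N+O(\ln\ln\ln T)$ from $T$. The case $N=[\ln T]$ shows that the coefficient $1/\pi$ of $D$ in Lemma 5 is best possible.

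Now take $\delta=3/8$ and $N=[(\ln\ln T)^{10}]$. Then $H_0>\ln\ln\ln T$, so Karatsuba's inequality fails for $Z$. Yet $Z$ has the functional equation of $\zeta$, satisfies $Z(s)=(1+o(1))\zeta(s)$ uniformly for $\sigma\ge7/8$, and has the same zeros as $\zeta$ with $O((\ln\ln T)^{10})$ exceptions. An unconditional solution of Karatsuba's problem for every $T$ must use some property of $\zeta(s)$ that such a perturbation destroys.

\renewcommand{\refname}{\normalsize Bibliography}
\end{document}
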